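\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfe}{{\mathbb S}^{n-1}}
\newcommand{\mh}{{\mathcal H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{{\rm diam}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\dv}{{\rm div}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\dbl}{d_{\rm BL}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Regularity and sharp stability in the Minkowski problem for the
torsional rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Colesanti and Fimiani proved that the Minkowski problem for the
torsional rigidity in $\R^n$ has a solution, unique up to translations. We
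strengthen both assertions, in every dimension. The datum has a positive
density of class $C^{k,\alpha}$ if and only if the boundary of the solution is
of class $C^{k+2,\alpha}$ with positive Gauss curvature. Moreover, the solution
is a H\"older continuous function of the datum, from the bounded Lipschitz
distance to the Hausdorff distance, with exponent $1/(n+1)$. This exponent is
optimal.
\end{abstract}

\section{Introduction}

In a Minkowski problem one has to recover a convex set from the first variation
of a functional, given as a measure on the sphere $\sfe$ of outer normals,
$n\ge2$. Besides existence and uniqueness, one wants to know how smooth the
solution is, and how much it changes when the measure is perturbed.

For the volume, the measure is the area measure. Existence and uniqueness are
classical \cite{Schneider}, and regularity is treated in
\cite{CY,Caf1,Caf2}. Hug and Schneider \cite{HS}, building on work of Diskant,
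proved H\"older stability with exponent $1/n$; the optimal exponent $1/(n-1)$
appears in a recent preprint of B\"or\"oczky, Machado and Ramos \cite{BMR}.
Jerison proved regularity in the problems for harmonic measure \cite{Jer1} and
for electrostatic capacity \cite{Jer2}; see \cite{CNSXYZ,ALV} for the
$p$--capacity.

Here the functional is the torsional rigidity
$\tau(\Omega)=\int_\Omega|\nabla u|^2\,dx$ of an open bounded convex set
$\Omega\subset\R^n$, where
\begin{equation}\label{pde}
\Delta u=-2\ \mbox{ in }\Omega\,,\qquad u=0\ \mbox{ on }\partial\Omega\,.
\end{equation}
If $\nu$ denotes the Gauss map, its first variation is the measure
$$
\mu_{\tau,\Omega}(E)=\int_{\nu^{-1}(E)}|\nabla u|^2\,d\mh\,,\qquad
E\subset\sfe\,.
$$

\begin{known}[Colesanti and Fimiani \cite{CF}]\label{thA}
Let $\mu$ be a finite non--negative Borel measure on $\sfe$, with
$\int X\,d\mu(X)=0$, which is not concentrated on a great sub--sphere. Then
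$\mu=\mu_{\tau,\Omega}$ for an open bounded convex set $\Omega$, unique up to
translations.
\end{known}

Much of the later work concerns variants of this problem; for instance, the
even logarithmic version is solved in \cite{LLS}. We keep the original problem.
Our first result improves the existence part of Theorem \ref{thA}.

\begin{theorem}\label{th1}
Let $\mu$ and $\Omega$ be as in Theorem \ref{thA}.
\begin{itemize}
\item[(i)] If $\mu$ has a density lying between two positive constants, then
$\cl(\Omega)$ is strictly convex and $\partial\Omega$ is of class
$C^{1,\beta}$ for some $\beta\in(0,1)$.
\item[(ii)] Let $k\ge0$ be an integer and $\alpha\in(0,1)$. Then $\mu$ has a
positive density of class $C^{k,\alpha}$ if and only if $\partial\Omega$ is of
class $C^{k+2,\alpha}$ and has positive Gauss curvature.
\end{itemize}
\end{theorem}

For smooth data, smooth solutions have been studied by means of curvature
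flows: see \cite{SX} for Orlicz versions, and \cite{ZZ} for a normalized
problem for Hessian operators which includes the Laplacian. We do not use these
papers, and we know of no earlier result for bounded or H\"older densities. The
difficulty is that $|\nabla u|$ may a priori vanish on $\partial\Omega$. As in
Jerison's work, we reduce the matter to a doubling property and apply
Caffarelli's theory. In our case the doubling property comes from the concavity
of $\sqrt u$.

We turn to uniqueness. Let $d_H$ be the Hausdorff distance, and let
$$
\dbl(\mu,\mu')=\sup\left\{\int_{\sfe}\Phi\,d(\mu-\mu')\,:\,
\|\Phi\|_\infty\le1\,,\ {\rm Lip}(\Phi)\le1\right\}
$$
be the bounded Lipschitz distance, which metrizes weak convergence. It does not
exceed the total variation of $\mu-\mu'$, nor the Wasserstein distance $W_1$
when the masses agree. For $\Lambda\ge1$, let ${\cal M}_\Lambda$ be the class of
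measures as in Theorem \ref{thA} such that
$$
\mu(\sfe)\le\Lambda\,,\qquad
\int_{\sfe}|\<e,X\>|\,d\mu(X)\ge\frac1\Lambda\quad\forall\,e\in\sfe\,.
$$
Every measure admitted in Theorem \ref{thA} belongs to some ${\cal M}_\Lambda$.

\begin{theorem}\label{th2}
Let $\mu,\mu'\in{\cal M}_\Lambda$ and let $\Omega,\Omega'$ be the corresponding
solutions. Then
\begin{equation}\label{main}
\min_{x\in\R^n}d_H\big(\cl(\Omega),\cl(\Omega')+x\big)\le
C(n,\Lambda)\,\dbl(\mu,\mu')^{\frac1{n+1}}\,.
\end{equation}
For every $n\ge2$ the statement becomes false if the exponent is increased,
even if $\dbl$ is replaced by the total variation distance.
\end{theorem}

The closest earlier results for $\tau$ that we know are the qualitative
continuity theorem of \cite{HMW}, for the $L_p$ problem with $p>1$, and the
quantitative Brunn--Minkowski inequality of Ghilli and Salani \cite{GS}, whose
remainder is of order $d_H^{3(n+1)}$. The results of \cite{BMR} for the volume
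use a distance weaker than $\dbl$, in which only support functions are tested;
we do not decide whether (\ref{main}) holds for that distance.

In the proof of Theorem \ref{th2} the Brunn--Minkowski inequality only serves
to show that the two sets are close on average. The optimal exponent comes from
a comparison inequality (\S\ref{sec4} and \S\ref{sec5}) and from a Lipschitz
test function built scale by scale (\S\ref{sec6}). Theorem \ref{th1} is proved
in \S\ref{sec3}.

\section{Some preliminary results}\label{sec2}

A convex body is a compact convex set with non--empty interior. We write $h_K$,
$S_K$ and $|K|$ for the support function, the area measure and the volume of
$K$. The symbols $\tau(K)$, $\mu_K$, $u_K$ refer to the interior of $K$, and
$u_K$ is extended by zero. Balls $B(x,s)$ are closed, $B_s=B(0,s)$, and
$N=n+2$. Letters $c,C$ denote positive constants which may change from line to
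line.

We take the following facts from \cite{CF}. The function $\sqrt{u_K}$ is
concave in $K$ (a result of Kennington and Korevaar). The gradient of $u_K$ is
bounded by $\diam(K)$ and has non--tangential limits $\mh$--a.e. on
$\partial K$. The maps $\tau$ and $K\mapsto\mu_K$ are translation invariant and
homogeneous, of degrees $N$ and $N-1$, and
$$
\tau(K)=2\int u_K\,dx=\frac1N\int h_K\,d\mu_K\,,\qquad
\frac{d}{dt}\tau(K+tL)\Big|_{t=0^+}=\int h_L\,d\mu_K\,.
$$
Finally, $\tau(K)$ and $\int h_L\,d\mu_K$ are continuous in $K$. Since
differences of support functions are dense in $C(\sfe)$, the measure $\mu_K$ is
weakly continuous in $K$.

Borell \cite{Borell} (see also \cite{Colesanti}) proved that
\begin{equation}\label{borell}
\sqrt{u_{K+L}(x+y)}\ge\sqrt{u_K(x)}+\sqrt{u_L(y)}\qquad
\forall\,x\in K\,,\ y\in L\,,
\end{equation}
and that $\tau^{1/N}$ is concave with respect to Minkowski addition. By
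differentiation,
\begin{equation}\label{mink}
\int h_L\,d\mu_K\ge N\,\tau(K)^{1-1/N}\tau(L)^{1/N}\,.
\end{equation}

\begin{lemma}\label{lem:bounds}
If $\mu_K\in{\cal M}_\Lambda$, then $K$ has diameter at most $R$ and inradius
at least $r$, where $r,R>0$ depend only on $n$ and $\Lambda$.
\end{lemma}

\begin{proof}
By (\ref{mink}) with $L=B_1$, $\tau(K)\le C$. Let $D=\diam(K)$ and put the
origin at the midpoint of a diameter, with direction $e$. Then
$h_K(X)\ge\frac D2|\<e,X\>|$, so $N\tau(K)\ge D/(2\Lambda)$ and $D\le C$. If
$r_K$ is the inradius, $\tau(K)\le D^2|K|\le Cr_KD^{n+1}$. Hence
$r_K\ge cD^{-n}\ge c$.
\end{proof}

\begin{known}[Figalli, Maggi and Pratelli \cite{FMP}]\label{thB}
Let $E,F$ be convex bodies in $\R^N$, $\lambda=(|E|/|F|)^{1/N}$ and
$a=\inf_{z}|E\,\triangle\,(z+\lambda F)|/|E|$. Then
$$
|E+F|^{1/N}\ge\big(|E|^{1/N}+|F|^{1/N}\big)
\left(1+\frac{c(N)\,a^2}{\max\{\lambda,1/\lambda\}}\right).
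$$
\end{known}

Let $\phi$ be convex and Lipschitz in an open ball $U\subset\R^{n-1}$, and let
$M\phi(E)=|\partial\phi(E)|$ be its Monge--Amp\`ere measure. A {\em section} is
a non--empty set $S=\{\phi<\ell\}$, with $\ell$ affine, whose closure lies in
$U$. We write $\lambda S$ for its dilate by $\lambda$ about its centroid.

\begin{known}[Caffarelli \cite{Caf2,Caf1}; see also \cite{GH,Figalli}]
\label{thC}\
\begin{itemize}
\item[(i)] Assume that $M\phi(S)\le C\,M\phi(\frac12S)$ for all sections $S$.
If $\ell\le\phi$ is affine, the set $\{\phi=\ell\}$ either is a single point or
has no extreme point in $U$. If moreover $\phi$ is strictly convex, then
$\phi\in C^{1,\beta}_{\rm loc}(U)$ for some $\beta\in(0,1)$.
\item[(ii)] If $\phi$ is strictly convex and $M\phi$ has a positive density in
$C^{k,\alpha}_{\rm loc}(U)$, with $k\ge0$ and $0<\alpha<1$, then
$\phi\in C^{k+2,\alpha}_{\rm loc}(U)$.
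\end{itemize}
\end{known}

\section{The regularity of the solution}\label{sec3}

Let $K$ be a convex body of diameter $R$ containing $B(z,r)$, and let $u=u_K$.
In the two lemmas below, constants depend only on $n,r,R$. If
$B(y,\delta)\subset K$, then
\begin{equation}\label{harnack}
u(y)\ge\frac{\delta^2}n\,,\qquad |\nabla u(y)|\le\frac{2u(y)}\delta\,,\qquad
u(\xi)\le\Big(1+\frac{|\xi-y|}\delta\Big)^2u(y)\quad\forall\,\xi\,.
\end{equation}
The first inequality follows by comparison with the ball. The other two hold
because $\sqrt u$ is non--negative and lies below its tangent plane at $y$. We
set $m(x,s)=\max_{B(x,s)}u$.

\begin{lemma}\label{lem:bdry}
Let $x\in\partial K$ and $0<s\le r$. Then $m(x,2s)\le4m(x,s)$ and
\begin{equation}\label{lower}
\int_{\partial K\cap B(x,s)}|\nabla u|\,d\mh\ge c\,s^{n-2}m(x,s)\,.
\end{equation}
If $\nabla u$ has a non--tangential limit at $x$, then
$|\nabla u(x)|\le Cm(x,s)/s$.
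\end{lemma}

\begin{proof}
The first assertion follows from the concavity of $\sqrt u$ along segments
issuing from $x$. Shrinking $B(z,r)$ towards $x$, we find a ball of radius $cs$
in $K\cap B(x,s/8)$. By (\ref{harnack}), $m(x,s)\ge cs^2$, and $u\ge c\,m(x,s)$
on the concentric ball of half the radius.

Choose coordinates with $x=0$ and $K\subset\{\xi_n\ge0\}$, and write
$\xi=(\xi',\xi_n)$. Let $A=\max\{m(x,s),s^2\}$ and
$$
b(\xi)=As^{-2}\big(|\xi'|^2+n\xi_n(2s-\xi_n)\big)\,.
$$
Then $\Delta b\le-2$, and $b\ge A|\xi|^2/s^2$ in $K\cap B_s$. The maximum
principle gives $u\le b\le Cm(x,s)|\xi|/s$ there. We now let $\xi\to x$ along
the segment from $z$, and the second inequality in (\ref{harnack}) gives the
last assertion.

Let $q=-\frac s4e_n$ and $\zeta(\xi)=(1-4|\xi-q|^2/s^2)_+^{2n+1}$, which is
supported in $B_s$. Since $|\xi-q|\ge s/4$ in $K$, a direct computation gives
$\Delta\zeta\ge0$ in $K$ and $\Delta\zeta\ge cs^{-2}$ in $K\cap B_{s/8}$. Hence
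$$
c\,s^{n-2}m(x,s)\le\int_Ku\,\Delta\zeta=-\int_K\<\nabla u,\nabla\zeta\>
=-2\int_K\zeta-\int_{\partial K}\zeta\<\nabla u,\nu\>\,d\mh\,,
$$
which implies (\ref{lower}). The last equality is the Divergence Theorem on
$z+\lambda(K-z)$, followed by dominated convergence as $\lambda\to1^-$.
\end{proof}

Fix $x_0\in\partial K$ and take coordinates in which $z=(0,z_n)$ and $x_0$ lies
vertically below $z$. Over $\{|x'|\le r/2\}$ the lower part of $\partial K$ is
the graph of a convex function $\phi\le z_n-r/2$, with Lipschitz constant at
most $\Gamma=\Gamma(r,R)\ge1$. Let
$$
U=\{x'\in\R^{n-1}:|x'|<r/(16\Gamma)\}\,,\qquad
\omega(x')=|\nabla u(x',\phi(x'))|^2\,.
$$

\begin{lemma}\label{lem:doubling}
For every section $S$ of $\phi$ in $U$,
$\int_S\omega\,dx'\le C\int_{\frac12S}\omega\,dx'$.
\end{lemma}

\begin{proof}
Let $S=\{\phi<\ell\}$ and $t=\max_S(\ell-\phi)$. As $\nabla\ell$ is a
subgradient of $\phi$, the function $\ell-\phi$ is $2\Gamma$--Lipschitz. So
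$t\le r/4$ and $S$ contains a ball of radius $t/(2\Gamma)$. Define
$$
v(x')=u(x',\ell(x')+t)\,,\quad x'\in S\,,\qquad v^*=\sup_Sv\,.
$$
The point $(x',\ell(x')+t)$ lies above $x=(x',\phi(x'))$, at a distance between
$t$ and $2t$. It belongs to the segment from $x$ to $(x',z_n)$, so it is the
center of a ball of radius $ct$ contained in $K$. By (\ref{harnack}),
\begin{equation}\label{vm}
v(x')\le m(x,2t)\le Cv(x')\,.
\end{equation}
Lemma \ref{lem:bdry} then gives $\int_S\omega\le C|S|(v^*/t)^2$.

Let $p$ be the centroid of $S$, and recall that $p-\frac1{n-1}(S-p)\subset S$.
It follows that $S$ contains a ball of radius $ct$ centered at $p$. Since
$\sqrt v$ is concave, it also follows that $\sqrt{v(p)}\ge\sqrt{v^*}/n$, and so
$v\ge cv^*$ on $\frac14S$. Thus there is $s=ct\le t$ such that, for each
$y'\in\frac14S$, the $(n-1)$--dimensional ball $B'(y',s)$ lies in $\frac12S$.
With $y=(y',\phi(y'))$, the set $\partial K\cap B(y,s)$ is contained in the
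graph over this ball. By Lemma \ref{lem:bdry}, (\ref{vm}) and the
Cauchy--Schwarz inequality,
$$
\int_{B'(y',s)}\omega\ge c\,s^{n-1}\big(m(y,s)/s\big)^2\ge
c\,s^{n-1}(v^*/t)^2\,.
$$
Integrating in $y'\in\frac14S$ we get $\int_{\frac12S}\omega\ge c|S|(v^*/t)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $K=\cl(\Omega)$ and $d\mu=f\,d\mh$, with $f$ between two positive
constants. The vectors which are normal to $K$ at more than one point form a
null set for $\mh$, hence for $\mu$. Therefore, for open or compact
$E\subset U$, the $\mu$--measure of the set of all normals at points of the
graph over $E$ is the integral of $|\nabla u|^2$ over that part of the graph.
With $X(p)=(p,-1)/\sqrt{1+|p|^2}$, this reads
\begin{equation}\label{weakMA}
\int_{\partial\phi(E)}\frac{f(X(p))}{(1+|p|^2)^{n/2}}\,dp=
\int_E\omega\sqrt{1+|\nabla\phi|^2}\,dx'\,.
\end{equation}
So $M\phi$ is comparable to $\omega\,dx'$. By Lemma \ref{lem:doubling}, Theorem
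\ref{thC}(i) applies near every boundary point. If a face of $K$ contained more
than one point, we would contradict that theorem by taking as $x_0$ an extreme
point of the face. Hence $K$ is strictly convex, and $\partial K$ is of class
$C^{1,\beta}$. This proves (i).

Now let $f\in C^{k,\alpha}$ be positive. In a $C^{1,\beta}$ domain we have
$u\in C^{1,\beta}(K)$ \cite[\S8.11]{GT}, and the Hopf lemma holds
\cite{Widman}, so that $|\nabla u|>0$ on $\partial K$. By (\ref{weakMA}),
$M\phi$ has the positive density
$$
F=\frac{(1+|\nabla\phi|^2)^{(n+1)/2}\,\omega}{f(X(\nabla\phi))}
\in C^{0,\alpha\beta}_{\rm loc}\,.
$$
Theorem \ref{thC}(ii) shows that $\partial K$ is of class $C^{2,\alpha\beta}$,
with positive curvature. By Schauder theory $u\in C^{2,\alpha\beta}(K)$. Then
$F\in C^{0,\alpha}_{\rm loc}$, and $\partial K$ is of class $C^{2,\alpha}$. If
$\partial K$ is of class $C^{j+1,\alpha}$ with $1\le j\le k$, then
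$u\in C^{j+1,\alpha}(K)$ and $F\in C^{j,\alpha}_{\rm loc}$, so $\partial K$ is
of class $C^{j+2,\alpha}$. Induction gives one implication in (ii).

Conversely, let $\partial K$ be of class $C^{k+2,\alpha}$, with Gauss curvature
$\kappa>0$. Then $\nu$ is a $C^{k+1,\alpha}$ diffeomorphism, and the density
$(|\nabla u|^2/\kappa)\circ\nu^{-1}$ is positive and of class $C^{k,\alpha}$.
\end{proof}

\section{A comparison inequality}\label{sec4}

We call a convex body {\em smooth} if its boundary is of class $C^\infty$ with
positive Gauss curvature. From now on, derivatives of functions on $\sfe$ are
covariant, and $d\mh$ is omitted from integrals over $\sfe$. For smooth $A$ let
$$
Q_A=\nabla^2h_A+h_AI\,,\qquad x_A(X)=\nabla h_A(X)+h_A(X)X\,,\qquad
g_A=|\nabla u_A|\circ x_A\,.
$$
Then $S_A$ has density $\det Q_A$, and $\mu_A$ has density
$f_A=g_A^2\det Q_A$. The cofactor matrix $Q_A^*=(\det Q_A)Q_A^{-1}$ is
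divergence free \cite{CY}, and $Q\mapsto Q^*$ is monotone on positive matrices.

For compact convex sets $A,M$ we write $S_{A;M}$ for the mixed area measure
$S(A,M,\dots,M;\cdot)$, see \cite[\S5.1]{Schneider}. It is Minkowski linear in
$A$ and weakly continuous in both arguments, and $S_{M;M}=S_M$. For smooth
bodies its density is $\frac1{n-1}\tr(Q_M^*Q_A)$.

\begin{lemma}\label{lem:super}
For smooth $A,A'$ we have $g_{A+A'}\ge g_A+g_{A'}$. Moreover
$g_{B_\rho}=2\rho/n$.
\end{lemma}

\begin{proof}
Apply (\ref{borell}) at the points $x_A(X)-tg_A(X)X$ and
$x_{A'}(X)-tg_{A'}(X)X$, divide by $\sqrt t$ and let $t\to0^+$. We get
$\sqrt{(g_A+g_{A'})g_{A+A'}}\ge g_A+g_{A'}$. For the ball,
$u=(\rho^2-|x|^2)/n$.
\end{proof}

For $\psi\in C^\infty(\sfe)$, let ${\cal L}_A\psi$ be the derivative at $t=0$
of $f_{A_t}$, where $h_{A_t}=h_A+t\psi$. The second variation of $\tau$ has
been used before, for instance in \cite{FHZ}. We need it in the following form.

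\begin{lemma}\label{lem:lin}
Let $A$ be smooth, with $h=h_A>0$. Let $\varphi=\psi_+$ and $q=\psi/h$. Then
$$
-\int\varphi\,{\cal L}_A\psi\ge
\int_{\{\psi>0\}}g_A^2h^2\<Q_A^*\nabla q,\nabla q\>
-(n+1)\int\frac{\varphi^2}h\,d\mu_A\,.
$$
\end{lemma}

\begin{proof}
We drop the index $A$ and identify $\partial A$ with $\sfe$ through the Gauss
map. The boundary moves with velocity $\dot x=\nabla\psi+\psi X$. The shape
derivative of $u$ is the harmonic function $H_\psi$ with boundary values
$g\psi$ \cite[Chapter 5]{HP}. Differentiating $\nabla u(x(X))=-g(X)X$ along the
sphere we find $\<D^2u\,Q\zeta,X\>=-\<\nabla g,\zeta\>$ for tangent vectors
$\zeta$. Therefore
$$
\dot g=-\partial_\nu H_\psi-\<D^2u\,\dot x,X\>
=-\partial_\nu H_\psi+\<Q^{-1}\nabla g,\nabla\psi\>-\psi\,u_{\nu\nu}\,.
$$
The derivative of $\det Q$ is $\dv(Q^*\nabla\psi)+\psi\,\tr\,Q^*$. Hence
$$
{\cal L}\psi=\dv(g^2Q^*\nabla\psi)-2g\det Q\;\partial_\nu H_\psi+b\psi\,,
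$$
with a function $b$ that does not depend on $\psi$. By homogeneity
${\cal L}h=(n+1)f$, so that
$$
{\cal L}\psi-(n+1)qf=\frac1h\,\dv(g^2h^2Q^*\nabla q)
-2g\det Q\,\big(\partial_\nu H_\psi-q\,\partial_\nu H_h\big)\,.
$$
We multiply by $-\varphi=-hq_+$ and integrate. The first term on the right
gives the gradient term of the statement. To treat the second, note that
$H_h>0$, and that $\tilde q=H_\psi/H_h$ extends $q$ and solves
$\dv(H_h^2\nabla\tilde q)=0$. So this term gives
$$
2\int_{\partial A}\tilde q_+H_h^2\,\partial_\nu\tilde q\,d\mh
=2\int_AH_h^2|\nabla\tilde q_+|^2\,dx\ge0\,.\qedhere
$$
\end{proof}

\begin{prop}\label{prop:comp}
Let $Y,M,A_1$ be smooth and $A_0=Y+M+B_\rho$. Assume that $A_0$ and $A_1$
contain $B_{r/2}$, and that $\varphi=(h_{A_0}-h_{A_1})_+\le\rho$. Then, with
$C=2(n+1)/r$,
$$
e^{C\rho}\int\varphi\,d\mu_{A_1}\ge\int\varphi\,d\mu_{A_0}
+c(n)\rho^2\left(\int\varphi\,d(S_{A_1;M}-S_{A_0;M})\right)_+\,.
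$$
\end{prop}

\begin{proof}
Let $\psi=h_{A_0}-h_{A_1}$, $A_t=(1-t)A_0+tA_1$ and
$I(t)=\int\varphi\,d\mu_{A_t}$. Writing $h=h_{A_t}$ and $q=\psi/h$, Lemma
\ref{lem:lin} gives
$$
I'(t)+C\rho I(t)\ge
E(t):=\int_{\{\psi>0\}}g_{A_t}^2h^2\<Q_{A_t}^*\nabla q,\nabla q\>\ge0\,.
$$
For $t\le1/2$ we have $g_{A_t}\ge\rho/n$ by Lemma \ref{lem:super}, and
$Q_{A_t}^*\ge2^{2-n}Q_M^*$. The operator
${\cal D}\psi=\tr\big(Q_M^*(\nabla^2\psi+\psi I)\big)$ satisfies
$$
{\cal D}\psi-q\,{\cal D}h=h^{-1}\dv(h^2Q_M^*\nabla q)\,,\qquad{\cal D}h\ge0\,.
$$
Consequently
$$
\int_{\{\psi>0\}}h^2\<Q_M^*\nabla q,\nabla q\>\ge-\int\varphi\,{\cal D}\psi
=(n-1)\int\varphi\,d(S_{A_1;M}-S_{A_0;M})\,.
$$
This bounds $E(t)$ from below for $t\le1/2$. It remains to integrate
$(e^{C\rho t}I)'\ge E$ over $[0,1]$.
\end{proof}

We shall apply this to sets $M$ lying in a hyperplane. For $e\in\sfe$ and
$\theta\in\sfe\cap e^\perp$, consider the meridian
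$\gamma_\theta(t)=\theta\cos t+e\sin t$, $|t|\le\pi/2$.

\begin{lemma}\label{lem:merid}
Let $Y$ be smooth, let $M$ be an $(n-1)$--dimensional compact convex set in a
hyperplane orthogonal to $e$, and let $S'_M$ be its area measure in that
hyperplane. Set $y_\theta=(h_Y\circ\gamma_\theta)''+h_Y\circ\gamma_\theta$.
Then, for continuous $\varphi\ge0$,
$$
\int\varphi\,dS_{Y;M}\ge\frac1{n-1}\int_{\sfe\cap e^\perp}
\int_{-\pi/2}^{\pi/2}\varphi(\gamma_\theta(t))\,y_\theta(t)\,dt\,
dS'_M(\theta)\,.
$$
\end{lemma}

\begin{proof}
For $n=2$, $S'_M$ is the counting measure on two points and equality holds. Let
$n\ge3$. By translation invariance and continuity we may assume that $M$ is a
smooth body of $e^\perp$, with matrix $Q'_M$. Then $h_M$ is smooth away from
$\pm e$. At $\gamma_\theta(t)$, the matrix $Q_M$ annihilates $\gamma_\theta'$
and equals $Q_M'(\theta)/\cos t$ on the orthogonal complement. So
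$\tr(Q_M^*Q_Y)=y_\theta(t)\det Q'_M(\theta)\cos^{2-n}t$, while the area element
of the sphere is $\cos^{n-2}t\,dt\,d\theta$.
\end{proof}

\section{Bodies with close measures}\label{sec5}

Here, and in \S\ref{sec6} until (\ref{main}) is proved, $K$ and $L$ are smooth
bodies with inradius at least $r$ and diameter at most $R$. Constants depend
only on $n,r,R$. We set $\eta=\dbl(\mu_K,\mu_L)$ and assume $\eta\le1$.

The next proof lifts the torsion function to a convex body of higher dimension,
a device used for stability questions by Rossi and Salani \cite{RS}.

\begin{lemma}\label{lem:L1}
After a translation of $L$,
\begin{equation}\label{L1}
\|u_K-u_L\|_{L^1(\R^n)}\le C\sqrt\eta\,,\qquad
\min\{1,d_H(K,L)/R\}^N\le C\sqrt\eta\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $\int h_L\,d\mu_K\le N\tau(L)+C\eta$. By (\ref{mink}) and symmetry,
$|\tau(K)-\tau(L)|\le C\eta$. Applying (\ref{mink}) to $K$ and $J=(K+L)/2$ we
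then get $\tau(J)\le\tau(K)+C\eta$. The set
$$
\hat K=\{(x,y)\in K\times\R^2\,:\,|y|^2\le u_K(x)\}
$$
is a convex body in $\R^N$ of volume $\frac\pi2\tau(K)$, and
$\hat K+\hat L\subset2\hat J$ by (\ref{borell}). Theorem \ref{thB}, in which
$|\lambda-1|\le C\eta$, yields $(x_0,y_0)$ such that
$|\hat K\triangle(\hat L+(x_0,y_0))|\le C\sqrt\eta$. Over each $x$, the fibers
of these two sets are discs of areas $\pi u_K(x)$ and $\pi u_L(x-x_0)$. This
proves the first inequality for $L+x_0$, which we rename $L$.

Say that $h_K(X)-h_L(X)=d_H(K,L)$, and let $\lambda=\min\{1,d_H(K,L)/R\}$. The
dilate of $K$ by $\lambda$ about $x_K(X)$ lies in $K$ and misses the interior
of $L$. Hence $\|u_K-u_L\|_{L^1}\ge\frac12\lambda^N\tau(K)$.
\end{proof}

Fix this translation, and set $w=h_K-h_L$ and $\eps=\|w\|_\infty$. For the rest
of the section we assume that (\ref{L1}) holds and that
\begin{equation}\label{standing}
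\max w=\eps\,,\qquad0<\eps\le\eps_0\,,\qquad\eta\le\eps^{n+1}\,,\qquad
B_r\subset K\,.
\end{equation}
Here $\eps_0\le\min\{1,r/2\}$ is a small constant, fixed in Proposition
\ref{prop:key}. In particular $B_{r/2}\subset L\subset B_{2R}$ and
$\eta\le\eps^3$.

\begin{lemma}\label{lem:avg}
$\int w_+\,d\mu_K\le C\eps^{7/6}$.
\end{lemma}

\begin{proof}
Let $A=K\cap L$ and let $E$ be the convex hull of $K\cup L$. Then
$h_A\le h_K-w_+$ and $h_E=h_L+w_+$. The torsional rigidities of $A,E,K,L$
differ by at most $C\eps$, so (\ref{mink}) gives
\begin{equation}\label{two}
\int w_+\,d\mu_K\le\tau(K)-\tau(A)+C\eps^2\,,\qquad
\int w_+\,d\mu_L\ge\tau(E)-\tau(L)-C\eps^2\,.
\end{equation}
Let ${\cal J}(v)=\int(4v-|\nabla v|^2)\,dx$. For every body $D$ and every
$v\in W_0^{1,2}({\rm int}\,D)$ we have
$\tau(D)-{\cal J}(v)=\int|\nabla(u_D-v)|^2$. Moreover
$$
{\cal J}(\min\{u_K,u_L\})+{\cal J}(\max\{u_K,u_L\})=\tau(K)+\tau(L)\,.
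$$
Thus $v=\min\{u_K,u_L\}-u_A$ satisfies, by (\ref{two}),
$$
\int|\nabla v|^2\le\tau(A)+\tau(E)-\tau(K)-\tau(L)\le C\eta+C\eps^2\le
C\eps^2\,.
$$

Write $u=u_A$ and $p=(u_K-u_L)_+$, so that $v=(u_K-u)-p$ and
$\int p\le C\eps^{3/2}$. For $\delta>0$ let $\chi=\min\{u/\delta,1\}$. The
field $\chi\nabla u$ is the gradient of a Lipschitz function vanishing on
$\partial A$, and $u_K-u$ is harmonic in the interior of $A$. Testing
(\ref{pde}) with $p\chi$, we obtain
$$
\int_A\chi\<\nabla v,\nabla u\>=-\int_A\chi\<\nabla p,\nabla u\>
=\frac1\delta\int_{\{u<\delta\}}p|\nabla u|^2-2\int_Ap\chi
\le\frac{C\eps^{3/2}}\delta\,.
$$
On the other hand
$\int_{\{u<\delta\}}|\nabla u|^2=2\int\min\{u,\delta\}\le C\delta$, whence
$$
\int_A(1-\chi)\<\nabla v,\nabla u\>\le C\eps\sqrt\delta\,.
$$
We add these inequalities and choose $\delta=\eps^{1/3}$. This gives
$2\int v=\int\<\nabla v,\nabla u\>\le C\eps^{7/6}$. Since
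$\tau(K)-\tau(A)=2\int(v+p)$, the claim follows from (\ref{two}).
\end{proof}

Thus $w$ is comparable to $\eps$ only on a set of small measure. We exploit
this through an auxiliary Monge--Amp\`ere equation, in the spirit of the
$L^\infty$ estimates of \cite{GPT}. Let
$$
\rho=\frac{r\eps}{24R}\,,\qquad V=\{X\in\sfe\,:\,w(X)>3\rho\}\,.
$$
Take a smooth function $0\le\chi\le1$ on $\R$, equal to $0$ on $(-\infty,1]$
and to $1$ on $[3,\infty)$. Set $p_0=\eps^{-1/6}\chi(w/\rho)f_K$ and
$p(X)=1+p_0(X)+p_0(-X)$. By Lemma \ref{lem:avg}, $\int p\le C$. Since $p$ is
even, smooth and positive, the classical Minkowski problem has a smooth
solution $G_0$ with $\det Q_{G_0}=p$ \cite{CY}. Let $0\in G_0$. By the
isoperimetric inequality,
$$
c\,\diam(G_0)\le\int h_{G_0}\,p=n|G_0|\le C\,.
$$
Rescaling $G_0$, we obtain a smooth body $G$ such that
\begin{equation}\label{aux}
0\in G\subset B_1\,,\qquad\det Q_G\ge c\,\eps^{-1/6}f_K\quad\mbox{on }V\,.
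\end{equation}
Now define
$$
K'=K+\rho G+B_\rho\,,\qquad L'=(1+s)L\,,\qquad\Psi=h_{K'}-h_{L'}\,,
$$
where $s>0$ is chosen so that
\begin{equation}\label{maxPsi}
\max\Psi=-\rho/2\,.
\end{equation}
Evaluating $\Psi$ at maximum points of $w$ and of $\Psi$, we see that
$\eps/(2R)\le s\le C\eps$. In particular $sh_L\ge6\rho$. For a non--empty
compact convex set $M\subset B_\rho$ we put
$$
\varphi_M=(\Psi+h_M)_+\,.
$$
Then $\varphi_M\le\rho/2$. Also $\varphi_M=0$ outside $V$, because
$\Psi+h_M\le w-3\rho$.

\begin{prop}\label{prop:key}
If $\eps_0$ is small enough, then for every such $M$
$$
\int\varphi_M\,d(\mu_L-\mu_K)\ge
c\,\eps^2\int\varphi_M\,d(S_M+S_{K'+L';M})\,.
$$
\end{prop}

\begin{proof}
By continuity we may assume that $M$ is smooth. Let $A_0=K'+M$ and $A_1=L'$.
Lemma \ref{lem:super} gives
$$
g_{A_0}^2\ge g_K^2\Big(1+\frac{4\rho}{ng_K}\Big)+\frac{4\rho^2}{n^2}\,.
$$
Minkowski's determinant inequality and (\ref{aux}) give, on $V$,
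$$
\det Q_{A_0}\ge\det Q_K\,
\Big(1+c\rho\big(\eps^{-1/6}g_K^2\big)^{1/(n-1)}\Big)\,.
$$
Distinguishing the cases $g_K\le\eps^{1/24}$ and $g_K>\eps^{1/24}$, we conclude
that
$$
f_{A_0}\ge(1+c\,\eps^{1-\sigma})f_K+c\rho^2\det Q_{A_0}\quad\mbox{on }V\,,
$$
with $\sigma=1/(24n)$. Note that $S_{A_0}\ge S_{A_0;M}$, since
$Q_{A_0}\ge Q_M$. We insert this in Proposition \ref{prop:comp}, and use
$a+(b-a)_+\ge(a+b)/2$ for $a,b\ge0$. The result is
$$
e^{C\rho}(1+s)^{n+1}\int\varphi_M\,d\mu_L\ge
(1+c\,\eps^{1-\sigma})\int\varphi_M\,d\mu_K
+c\rho^2\int\varphi_M\,dS_{A_0+A_1;M}\,.
$$
The factor on the left is at most $1+C\eps$. For small $\eps_0$ it is therefore
less than both $2$ and $1+c\,\eps^{1-\sigma}$. As
$S_{A_0+A_1;M}=S_M+S_{K'+L';M}$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec6}

We keep the assumptions and notation of \S\ref{sec5}. The Lipschitz constant of
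$\varphi_M$ may be much larger than $\eps$. The next proposition shows that a
large gradient is compensated by a proportionally larger lower bound. Let
$$
W=\max\{|\nabla\Psi|,\rho\}\,.
$$

\begin{prop}\label{prop:slice}
For every convex body $P\subset B_\rho$ there is a Lipschitz function $\Phi_P$
on $\sfe$ such that $0\le\Phi_P\le C\rho$,
$|\nabla\Phi_P|\le CW\,{\bf 1}_{\{\varphi_P>0\}}$ a.e., and
$$
\int\Phi_P\,d(\mu_L-\mu_K)\ge c\,\eps\int\varphi_PW\,dS_P\,.
$$
\end{prop}

\begin{proof}
Let $P_{i,a}=P\cap\{v_i=a\}$ and
$$
\Phi_P=\varphi_P+\frac1\rho\sum_{i=1}^n\int\varphi_{P_{i,a}}\,da\,,
$$
where $a$ runs over the values for which the hyperplane meets the interior of
$P$. The bounds on $\Phi_P$ and on its gradient hold because
$\varphi_{P_{i,a}}\le\varphi_P$, and support functions of subsets of $B_\rho$
are $\rho$--Lipschitz.

Let $v\in\partial P$ be a point with a unique outer normal $X\ne\pm e_i$. Let
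$\gamma$ be the meridian from $-e_i$ to $e_i$ through $X=\gamma(t_0)$. Then
$\gamma(0)$ is the outer normal of the slice $P_{i,v_i}$ at $v$, and the
support function of this slice equals $\<v,\cdot\>$ along $\gamma$. With
$Y=K'+L'$, set
$$
\psi=\Psi\circ\gamma+\<v,\gamma\>\,,\qquad
y=(h_Y\circ\gamma)''+h_Y\circ\gamma\,,\qquad
T_i(v)=\int_{-\pi/2}^{\pi/2}\psi_+\,y\,dt\,.
$$
We set $T_i=0$ at the remaining points of $\partial P$. Apply Proposition
\ref{prop:key} and Lemma \ref{lem:merid} to each slice, and integrate in $a$.
By the coarea formula on $\partial P$,
\begin{equation}\label{coarea}
\int\!\!\int\varphi_{P_{i,a}}\,d(\mu_L-\mu_K)\,da\ge
c\,\eps^2\int_{\partial P}T_i(v)\sqrt{1-X_i^2}\;d\mh(v)\,.
\end{equation}

We claim that, at each point $v$ with a unique normal $X$,
\begin{equation}\label{claim}
\sum_{i=1}^nT_i(v)\sqrt{1-X_i^2}\ge
c\,\varphi_P(X)\,\big(|\nabla\Psi(X)|-\rho\big)_+\,.
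\end{equation}
We may assume that the right hand side is positive. Let $\zeta$ be the gradient
at $X$ of $\Psi+\<v,\cdot\>$, so that $|\zeta|\ge|\nabla\Psi(X)|-\rho$. Choose
$i$ with $|\zeta_i|\ge|\zeta|/\sqrt n$. Since $\zeta\perp X$, we have
$\cos t_0=\sqrt{1-X_i^2}\ge1/\sqrt n$. Hence the interval of radius
$l=1/\sqrt n$ about $t_0$ lies in $[-\pi/2,\pi/2]$. Moreover
$\psi(t_0)=\varphi_P(X)$ and $D:=|\psi'(t_0)|\ge|\zeta|/\sqrt n$. Reversing $t$
if necessary, we assume $\psi'(t_0)=D$.

As $B_\rho$ is a summand of $Y$, we have $y\ge\rho$. Also $\psi\le\rho/2$, and
$|\psi''+\psi|\le y$, because $\psi''+\psi$ is the difference of two
non--negative functions whose sum is $y$. So $|\psi''|\le2y$ wherever $\psi>0$.
Let $[t_0,t_1]\subset[t_0,t_0+l]$ be the largest interval on which
$\psi'\ge D/2$. On this interval $\psi\ge\varphi_P(X)$. If $t_1<t_0+l$, then
$\psi'(t_1)=D/2$ and $\int_{t_0}^{t_1}y\ge D/4$. If $t_1=t_0+l$, then
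$lD/2\le\rho/2$ and $\int_{t_0}^{t_1}y\ge l\rho\ge l^2D$. In both cases
$T_i(v)\ge c\,\varphi_P(X)D$, which proves (\ref{claim}).

We sum (\ref{coarea}) over $i$, divide by $\rho$, and add Proposition
\ref{prop:key} for $M=P$. This gives
$$
\int\Phi_P\,d(\mu_L-\mu_K)\ge c\,\eps^2\int\varphi_P
\Big(1+\frac{(|\nabla\Psi|-\rho)_+}\rho\Big)\,dS_P
=\frac{c\,\eps^2}\rho\int\varphi_PW\,dS_P\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{lem:bounds}, the density of smooth bodies and the weak continuity
of $\mu_K$, it suffices to prove (\ref{main}) for $K,L$ as at the beginning of
\S\ref{sec5}, with a constant depending on $n,r,R$. The inequality is trivial
if $\eta$ exceeds a fixed positive constant. Otherwise we translate $L$ as in
Lemma \ref{lem:L1}, and we get $\eps\le\eps_0$. If $\eps^{n+1}\le\eta$ there is
nothing to prove. So, after exchanging $K$ and $L$ if necessary and moving the
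origin, we may assume (\ref{standing}). We shall show that
$\eta\ge c\,\eps^{n+1}$.

For $j\ge0$ define
\begin{align*}
\Sigma_j&=\{X\in\sfe\,:\,W(X)\ge2^j\rho\}\,,\\
M_j&=\{v\in B_\rho\,:\,\Psi(X)+\<v,X\>\le0\ \ \forall\,X\in\Sigma_j\}\,.
\end{align*}
The sets $\Sigma_j$ are compact, $\Sigma_0=\sfe$, and $\Sigma_J=\emptyset$ for
some $J$. By (\ref{maxPsi}),
$$
B_{\rho/2}\subset M_0\subset M_1\subset\dots\subset M_J=B_\rho\,,
$$
and $M_0\subset\{v:\<v,X_0\>\le\rho/2\}$, where $X_0$ is a maximum point of
$\Psi$. Hence
\begin{equation}\label{gap}
|M_J|^{1/n}-|M_0|^{1/n}\ge c\rho\,.
\end{equation}
Our test function is
$$
\Phi=\sum_{j=0}^{J-1}\frac{\Phi_{P_j}}{2^j\rho}\,,\qquad
P_j=\frac{M_j+M_{j+1}}2\,.
$$
Clearly $0\le\Phi\le C$. Since $P_j\subset M_{j+1}$, the function
$\varphi_{P_j}$ vanishes on $\Sigma_{j+1}$. Therefore, almost everywhere,
$$
|\nabla\Phi|\le C\sum_{j\,:\,2^{j+1}\rho>W}\frac W{2^j\rho}\le C\,.
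$$
It follows that
\begin{equation}\label{upper}
\int\Phi\,d(\mu_L-\mu_K)\le C\eta\,.
\end{equation}

For the lower bound, let $v\in\partial M_j$ have a unique outer normal $X$. If
$|v|=\rho$, then $X=v/\rho$ and $h_{M_j}(X)=h_{M_{j+1}}(X)=\rho$. If
$|v|<\rho$, then by compactness one of the inequalities defining $M_j$ is an
equality at $v$, and the corresponding unit vector must be $X$. In this case
$X\in\Sigma_j$ and $\Psi(X)+h_{M_j}(X)=0$. We conclude that
$$
\frac{\varphi_{P_j}W}{2^j\rho}\ge\frac{h_{M_{j+1}}-h_{M_j}}2
\qquad S_{M_j}\mbox{--a.e.}
$$
Moreover $S_{P_j}\ge2^{1-n}S_{M_j}$. Using Proposition \ref{prop:slice},
Minkowski's first inequality for the volume, and (\ref{gap}), we obtain
\begin{align*}
\int\Phi\,d(\mu_L-\mu_K)
&\ge c\,\eps\sum_{j=0}^{J-1}\int(h_{M_{j+1}}-h_{M_j})\,dS_{M_j}\\
&\ge c\,\eps\sum_{j=0}^{J-1}|M_j|^{\frac{n-1}n}
\big(|M_{j+1}|^{\frac1n}-|M_j|^{\frac1n}\big)\ge c\,\eps\rho^n\,.
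\end{align*}
Together with (\ref{upper}), this proves (\ref{main}).

It remains to show that the exponent is optimal. For small $\eps>0$ consider
the cone and its truncation
$$
K=\Big\{(x',x_n)\,:\,\sqrt{\tfrac2{n-1}}\,|x'|\le x_n\le1\Big\}\,,\qquad
L=K\cap\{x_n\ge\eps\}\,.
$$
Their widths in the direction $e_n$ differ by $\eps$, so
$d_H(K,L+x)\ge\eps/2$ for all $x$. By the maximum principle,
$u_L\le u_K\le x_n^2-\frac2{n-1}|x'|^2$ in $K$. A second comparison gives
$u_L\le(x_n-\eps)(6\eps-x_n)$ in $L\cap\{x_n\le2\eps\}$. Hence
$|\nabla u_L|\le5\eps$ on the new face, and
$$
m:=\mu_L(\{-e_n\})\le C\eps^{n+1}\,.
$$
On the rest of $\partial L$ we have $|\nabla u_L|\le|\nabla u_K|$ a.e. So the
measure $\lambda=\mu_K+m\delta_{-e_n}-\mu_L$ is non--negative. Also
$\int h_K\,d\mu_L=N\tau(L)+\eps m$, and (\ref{mink}) gives
$\tau(K)-\tau(L)\le C\eps m$. Moving the origin to a fixed interior point of
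$K$, we find
$$
c\,\lambda(\sfe)\le\int h_K\,d\lambda\le N(\tau(K)-\tau(L))+Cm\le Cm\,.
$$
The total variation of $\mu_K-\mu_L$ is therefore at most $C\eps^{n+1}$. In
particular both measures belong to a fixed class ${\cal M}_\Lambda$ for all
small $\eps$, and no exponent larger than $1/(n+1)$ is possible.
\end{proof}

\end{document}
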